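# Discontinuous population imbalance in half-filled two-component Bose and Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional lattice gas of two-component hard-core bosons or fermions, with hopping $t$, intercomponent repulsion $U$, intracomponent nearest-neighbor interaction $V$, and intercomponent hopping $t'$. Earlier work concluded that its ferromagnetic transition has an emergent $SU(2)$ degeneracy at $t'=0$ and becomes continuous for arbitrarily small $t'$. We prove that both conclusions fail at half filling and large finite $U/t$. The magnons attract each other at order $t^6/U^5$, so the spontaneous imbalance keeps a true discontinuity at nonzero $t'$. For bosons we obtain the first-order line and the jump asymptotically exactly. The limiting jump closes at a tricritical point, $t'=96\,t^6/U^5$. For fermions the limiting jump stays maximal on this whole scale of $t'$. The proof uses a Peierls argument that requires neither a gap above the ground state nor any positivity property.

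## I. Introduction

Two internal states of a trapped atom, or two parallel trapping channels, act as a pseudospin. If the components repel strongly enough, one of them can become more populated than the other although the Hamiltonian treats them equally. Whether this imbalance appears gradually or abruptly is a basic question about such gases. In one dimension, weak-coupling bosonization detects the instability but stops being valid there [1].

Takayoshi, Sato, and Furukawa [2] addressed the question in a lattice model. For $t'=0$ they found numerically a first-order transition at which the levels of all polarizations appear to cross. They interpreted this as an emergent $SU(2)$ symmetry, also suggested by a renormalization-group study [3]. They further concluded that an infinitesimal $t'$ turns the transition into an Ising one. Their evidence was numerical, mainly at filling $0.4$, together with a strong-coupling mapping at half filling that gives the same transverse-field Ising chain for bosons and fermions. Later numerical work on coherently coupled Mott insulators also found Ising behavior, described by an XXZ chain in a transverse field [4,5]. Rigorous criteria such as those of Ref. [6] concern saturated ferromagnetism and do not settle the order of the transition at $t'\ne0$.

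The XXZ description is degenerate at its isotropic point, so higher orders decide what happens there. Mean-field theory is a natural guide near an isotropic ferromagnet, and Nahum has used it for perturbed spin chains [7]. It is also known that attraction between bound pairs can produce a self-bound liquid in one dimension [8]. A mean-field limit, however, cannot distinguish a discontinuity from a steep continuous change. Proofs that mean-field discontinuities survive usually use reflection positivity [9] or Kac interactions [10]. The recent quantum Peierls theorem of Yin and Lucas [11] assumes a classical Peierls condition, which the Ising chain lacks.

Here we determine the phase diagram of the model of Ref. [2] at half filling and strong coupling. Following the strategy of Ref. [9], we show that the imbalance can only take values near the minimizers of a Landau function, which we compute exactly. An approximate reflection of ground states replaces reflection positivity. All calculations are analytic.

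## II. Model

The hard-core boson Hamiltonian is

$$
\mathcal H=\sum_{r=1,2}\sum_j\big[-t(b^\dagger_{r,j}b_{r,j+1}+\mathrm{H.c.})+Vn_{r,j}n_{r,j+1}-\mu n_{r,j}\big]
+\sum_j\big[-t'(b^\dagger_{1,j}b_{2,j}+\mathrm{H.c.})+Un_{1,j}n_{2,j}\big].
$$

We set $U=1$, $z=t^2$, $v=-V$, and $\mu=U/2+V$. Let $q_j=n_{1,j}+n_{2,j}-1$. Let $\boldsymbol\sigma_j$ be the pseudospin Pauli matrices, with $\sigma^z_j=n_{1,j}-n_{2,j}$; they vanish when $q_j\neq0$. Dropping a constant and adding a bias $\delta$, we have on a ring of even length $L$

$$
H=D+tT+vY-t'X-\delta M. \tag{1}
$$

Here $tT$ is the intracomponent hopping, and

$$
D=\tfrac12\sum_jq_j^2,\qquad Y=\tfrac12\sum_{r,j}(n_{r,j}-n_{r,j+1})^2,\qquad X=\sum_j\sigma_j^x,\qquad M=\sum_j\sigma^z_j .
$$

We also use Eq. (1) on open chains.

Let $E_0$ be the ground-state energy and $e=\lim_{L\to\infty}E_0/L$. Particle-hole symmetry and convexity in the density show that $e$ is the energy density at half filling. It is concave in $v$ and $\delta$. The spontaneous imbalance is

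$$
\Delta n=-\partial e/\partial\delta\,\big|_{\delta=0^+}.
$$

For fermions, we substitute $f_{2,j}\to(-1)^jf^\dagger_{2,j}$ and apply a Jordan-Wigner transformation ordered site by site. The result is again a nearest-neighbor chain of the form (1), and boundary conditions do not affect $e$. Now $X=\sum_j(-1)^j\sigma_j^x$, and some matrix elements of $T$ change sign. We need three facts about this chain.

- On an open chain, ordering the string component by component removes the signs in $T$. On states with $D=0$, this reordering is a sign that depends only on $M$.
- Only sites with $q_j\ne0$ have odd fermion parity. Reflection about a site is therefore a symmetry when combined with $\prod_j i^{q_j^2}$. We include this factor in the term "mirror image."
- Translation by one site is a symmetry when combined with a $\pi$ rotation about the $z$ axis.

## III. Phase diagram

The transition takes place in the window

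$$
v=4z-16z^2+(128+24g)z^3,\qquad t'=12hz^3, \tag{2}
$$

with $g$ and $h\geq 0$ of order one. For $m\in[-1,1]$ define

$$
f(m)=gx^2-x^4-hx,\qquad x=\sqrt{1-m^2}. \tag{3}
$$

For fermions the term $-hx$ is omitted.

**Theorem 1.** *Let $z\to0$ along any sequence on which $(g,h)$ converges, and let $\mathcal M$ be the set of minimizers of the limiting $f$. Then*

$$
\operatorname{dist}(\Delta n,\mathcal M)\to0 .
$$

*Moreover, some number $y$ between the two one-sided derivatives $\partial e/\partial v$ at $\delta=0$ satisfies $y=(1-\Delta n^2)/2+o(1)$.*

The thermodynamic limit is taken first, and the sequence is arbitrary. The theorem therefore excludes intermediate values of $\Delta n$ however finely the couplings are tuned.

To minimize $f$, note that

$$
f(m)-f(0)=m^2\Big[1+x^2+\frac h{1+x}-g\Big].
$$

Thus $m=0$ is a minimizer exactly when $g\le g_c=\min_{0\le x\le1}[1+x^2+h/(1+x)]$. Since $df/dx$ is strictly concave, there is at most one minimizer with $x<1$. Hence $\mathcal M$ has at most three points.

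For $h<8$, the minimizers at $g_c$ are $0$ and $\pm m_0$, where

$$
h=2x_0(1+x_0)^2,\qquad g_c=1+2x_0+3x_0^2,\qquad m_0=\sqrt{1-x_0^2}. \tag{4}
$$

For $h\ge8$ we have $g_c=2+h/2$, and the minimizing $|m|$ is continuous in $g$. For fermions, $g_c=m_0=1$ for every $h$.

**Theorem 2.** *Fix $0\le h<8$ for bosons, or any $h\ge0$ for fermions. Fix $\bar g>6$ and a small $\eta>0$. For every sufficiently small $z>0$ there is a $g_*$ with $|g_*-g_c|<\eta$ such that*

$$
\Delta n<\eta\quad(-\bar g\le g<g_*),\qquad \Delta n>m_0-\eta\quad(g_*<g\le\bar g).
$$

*At $g_*$, the derivative $\partial e/\partial v$ drops by an amount within $\eta$ of $m_0^2/2$.*

*For bosons with $h\ge8$, $\Delta n$ instead converges, uniformly in $|g|\le \bar g$, to the continuous nonnegative minimizer of $f$.*

*Proof from Theorem 1.* The minimizing $|m|$ is nondecreasing in $g$. By compactness, uniformly in $|g|\le\bar g$, either $\Delta n=o(1)$ or $\Delta n\ge m_0-o(1)$. The first alternative holds at any fixed distance below $g_c$, and the second at any fixed distance above it.

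By concavity, $y$ is nonincreasing in $g$. The relation between $y$ and $\Delta n$ then shows that the alternatives switch only once, at a point $g_*$ tending to $g_c$. The limits of $y$ on the two sides of $g_*$ are the one-sided derivatives of $e$. They equal $1/2+o(1)$ and $(1-m_0^2)/2+o(1)$. The last assertion also follows by compactness. ∎

The same exclusion of intermediate values makes $\Delta n$ discontinuous when the line is crossed by varying $U$ at fixed $t,t',V$. In the original units the line is

$$
|V_c|=\frac{4t^2}{U}-\frac{16t^4}{U^3}+\big[152+48x_0+72x_0^2+o(1)\big]\frac{t^6}{U^5},\qquad
t'=24x_0(1+x_0)^2\frac{t^6}{U^5}, \tag{5}
$$

with $0\le x_0<1$. For fermions, $|V_c|$ is given by its value at $x_0=0$ for all $t'=O(t^6/U^5)$.

The next three sections prove Theorem 1. We assume $|\delta|\le z^4$ throughout. The positive constants $c,C$ are independent of $z$ and of all lengths.

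## IV. Strong-coupling expansion

Let $P_{ij}$ exchange the four-state sites $i$ and $j$. We write

$$
s_{ij}=1-P_{ij},\qquad s_j=s_{j,j+1},\qquad w_{ij}=\tfrac12(1-\sigma_i^z\sigma_j^z),\qquad W=\sum_jw_{j,j+1}.
$$

The symbol $|\mathbf n\rangle$ denotes a singly occupied site polarized along the unit vector $\mathbf n$.

### A. Local structure

We use the local Schrieffer-Wolff transformation [12]. Regard $H-D$ as a polynomial in $t$, counting $\delta$ as order $t^8$. Any operator splits into components $O_k$ with $[D,O_k]=kO_k$.

Define $S=\sum_{n=1}^6t^nS_n$ recursively. If $O$ is the coefficient of $t^n$ in $e^SHe^{-S}$ computed with $S_1,\dots,S_{n-1}$, set $S_n=\sum_{k\ne0}O_k/k$. Then $\tilde H=e^SHe^{-S}$ commutes with $D$ through order $t^6$.

By induction, each coefficient is a sum of nested commutators supported on intervals. The term belonging to an interval is independent of the surrounding chain and is covariant under the symmetries of $H$. At order $t^n$ it involves at most $n+1$ sites.

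An $r$-fold commutator with $S$ produces at most $C^rr!$ terms per site. The terms of order $t^n$ therefore have total norm at most $(Ct)^n$ per site. All orders above six can be collected into interval terms $R_I$ with

$$
\|R_I\|\le Cz^{7/2}e^{-|I|}. \tag{6}
$$

On a long ring, terms that wrap around have total norm tending to zero as $L\to\infty$ at fixed $z$. We omit them.

Now restrict to $D=0$. No net charge can cross a bond of an interval, so every bond used carries a factor $Y$ or at least two factors $T$. Odd orders vanish, and order $z^k$ involves at most $k+1$ spins. The term $-t'X$ passes through unchanged at order six. All other spin terms are the same for bosons and fermions, by Sec. II.

First take $t'=\delta=0$ and $v=4z$. Write the spin Hamiltonian as $zH^{(1)}+z^2H^{(2)}+z^3H^{(3)}$. If $P_0$ projects on $D=0$, then $P_0T^2P_0=4W-2\sum_js_j$. Hence

$$
H^{(1)}=2\sum_js_j .
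$$

Every interval term is real, conserves $M$, is invariant under spin reversal, and annihilates the fully polarized states. On at most three spins, such an operator is a combination of the $w_{ij}$ and $s_{ij}$. Thus

$$
H^{(2)}=\alpha_0W+\sum_j\big[\alpha_1(w_{j-1,j}+w_{j,j+1})+\alpha_2w_{j-1,j+1}\big]+(\text{terms in }s_{ij}).
$$

On two sites, the triplet level with $M=0$ obeys $(4z-E)(1+4z-E)=4z$. This gives $\alpha_0=16$.

### B. Four-site chain

The remaining coefficients follow from an open chain of four sites. Label a configuration by the set of sites occupied by component 2 and the set of sites not occupied by component 1. Both sets have $k$ elements, where $k$ is the number of magnons.

The lowest bosonic state at fixed $k$ is positive. It is therefore invariant under exchange of the two sets, under reflection, and, for $k=2$, under complementing both sets. Write its energy as $z^2\epsilon$. Below, $\simeq$ means equality up to $O(z^2)$.

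**One magnon.** Assign the amplitudes

| $(1,1)$ | $(2,2)$ | $(1,2)$ | $(2,3)$ | $(1,3)$ | $(1,4)$ |
|---|---|---|---|---|---|
| $a$ | $1$ | $tc_1$ | $tc_2$ | $zd_1$ | $tzd_0$ |

The eigenvalue equations are

$$
\begin{gathered}
(4-z\epsilon)a=2c_1,\qquad 8-z\epsilon=2c_1+2c_2,\\
(1+6z-z^2\epsilon)c_1=1+a+zd_1,\qquad(1+8z-z^2\epsilon)c_2=2+2zd_1,\\
(1+6z)d_1\simeq c_1+c_2+zd_0,\qquad d_0=2d_1+O(z).
\end{gathered}
$$

The first four imply

$$
\epsilon\,[1+a+z(4c_1+2c_2)]=24c_1+16c_2-8d_1 .
$$

Solving order by order gives

$$
a\simeq1+4z,\quad c_1\simeq2-4z,\quad c_2\simeq2-8z,\quad d_1\simeq4-28z,\qquad \epsilon\simeq24-192z .
$$

**Two magnons.** Assign

| $(12,12)$ | $(13,13)$ | $(14,14)$ | $(12,13)$ | $(13,14)$ | $(12,14)$ | $(13,24)$ | $(14,23)$ | $(12,24)$ |
|---|---|---|---|---|---|---|---|---|
| $a$ | $1$ | $a'$ | $tc_1$ | $tc_2$ | $zd_1$ | $zd_2$ | $zd_3$ | $tzd_0$ |

The remaining amplitude, that of $(12,34)$, is $O(z^2)$. The equations are

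$$
\begin{gathered}
(4-z\epsilon)a=2c_1,\qquad12-z\epsilon=2c_1+4c_2,\qquad(8-z\epsilon)a'=4c_2,\\
(1+8z-z^2\epsilon)c_1=1+a+2zd_1,\\
(1+10z-z^2\epsilon)c_2=1+a'+z(d_1+d_2+d_3),\\
(1+6z)d_1\simeq c_1+c_2+zd_0,\qquad(1+6z)d_2\simeq2c_2+zd_0,\\
(1+4z)d_3\simeq2c_2,\qquad d_0=2d_1+d_2+O(z).
\end{gathered}
$$

The first five imply

$$
\epsilon\,[1+a+a'+z(4c_1+8c_2)]=32c_1+80c_2-16d_1-8d_2-8d_3 .
$$

The solution is

$$
\begin{gathered}
a\simeq1+8z,\quad a'\simeq1,\quad c_1\simeq2,\quad c_2\simeq2-8z,\\
(d_1,d_2,d_3)\simeq(4-20z,\,4-28z,\,4-32z),\qquad\epsilon\simeq32-288z .
\end{gathered}
$$

**Matching.** Since $P_0e^{-S}P_0=P_0-\frac z2P_0T^2P_0+O(t^3)$, the spin eigenvector is obtained to order $z$ by multiplying the $D=0$ amplitudes by $1+2zW$. Call it $\phi_0+z\phi_1$, where $\phi_0$ is constant.

For $k=1$, we have $\phi_1=(6,4)$ on sites $1,2$. The eigenvalue equation at order $z^2$ reads

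$$
4+\alpha_0+\alpha_1+\alpha_2=24,\qquad-4+2\alpha_0+3\alpha_1+\alpha_2=24 .
$$

Thus $\alpha_1=-4$ and $\alpha_2=8$, and $H^{(2)}\phi_0=(20,28)$. For $k=2$, on the configurations $12,13,14$, we have $\phi_1=(10,6,4)$ and $H^{(2)}\phi_0=(24,32,40)$.

Let $\langle\cdot\rangle_k$ be the expectation in the symmetric $k$-magnon state $\phi_0$. The $z^3$ coefficient of the energy is

$$
\langle H^{(3)}\rangle_k+\frac{\langle\phi_0|(H^{(2)}-\epsilon|_{z=0})|\phi_1\rangle}{\langle\phi_0|\phi_0\rangle}.
$$

The second term is $-4$ for $k=1$ and $-16$ for $k=2$. Hence $\langle H^{(3)}\rangle_1=-188$ and $\langle H^{(3)}\rangle_2=-272$.

In the state $|\mathbf n\rangle^{\otimes4}$, the number $k$ is binomially distributed. The coefficient of $n_z^4$ in the expectation of $H^{(3)}$ is therefore

$$
\tfrac1{16}\big[6(-272)-8(-188)\big]=-8. \tag{7}
$$

Only the four-site interval term contributes to it, so Eq. (7) is also the coefficient per site of a long chain.

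### C. Effective Hamiltonian and level crossings

We now restore the parameters (2). The shift $-16z^2Y$ cancels $\alpha_0W$. At order $z^3$, the shifts of $v$ change only terms on at most three sites, so Eq. (7) is unaffected. Define

$$
u_j=P_{j,j+1}WP_{j,j+1}-W=\tfrac12(\sigma^z_{j-1}-\sigma^z_{j+2})(\sigma^z_j-\sigma^z_{j+1}).
$$

On a ring, $\sum_ju_j=2\sum_j(w_{j,j+2}-w_{j,j+1})$. Therefore

$$
\tilde H=D+\sum_j\Big[2zs_j+4z^2u_j+4z^3u_j^2+z^2(\beta_1s_j+\beta_2s_{j,j+2})+z^3B_j+Z_j\Big]+\sum_IR_I. \tag{8}
$$

The constants $\beta_{1,2}$ will not be needed. The operator $B_j$ is bounded and acts on four sites. The operator $Z_j$ acts on at most seven sites and vanishes when they are all singly occupied. Thus $\pm Z_j\le Ct\sum_iq_i^2$, with the sum over its support.

In a uniform coherent state, $\langle u_j^2\rangle=x^4$, where $x^2=1-n_z^2$. At $h=0$, $\langle B_j\rangle$ is an even quartic polynomial in $n_z$ that vanishes at $n_z=\pm1$. Its leading coefficient is $-8-4$. Hence

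$$
\langle B_j\rangle_{\mathbf n}=a_*x^2-12x^4-12hn_x \tag{9}
$$

for some $a_*$. For fermions the last term has a factor $(-1)^j$.

Since $u_j$ anticommutes with $P_{j,j+1}$, for real $\lambda$ we have

$$
2s_j+2\lambda u_j+\lambda^2u_j^2=(s_j+\lambda u_j)^2\ge0. \tag{10}
$$

For an interval $I$ put

$$
\mathcal K_I=\sum_{j\in I}q_j^2+z\sum_{j,j+1\in I}s_j .
$$

Distribute each finite-range term of Eq. (8) equally among the seven-site windows that contain it. This gives $\tilde H=\sum_jA_j+\sum_IR_I$, in a way compatible with reflection. Equation (10), with $\lambda$ a large positive or negative multiple of $z$, yields

$$
-Cz^3\le A_j\le C\mathcal K_{[j,j+6]}+Cz^3. \tag{11}
$$

Let $\tilde H_I$ be the sum of the terms $A_j$ and $R_J$ supported in $I$. For $|I|\ge7$, fixed $0<\theta\le\frac12$, and small $z$,

$$
\tilde H_I\ge c\theta\,\mathcal K_I+z^3\sum_{\operatorname{supp}B_j\subset I}B_j-Cz^3(\theta|I|+1). \tag{12}
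$$

Indeed, Eq. (10) gives $2z(1-\theta)s_j+4z^2u_j\ge-4z^3u_j^2/(1-\theta)$. The remaining $2z\theta s_j$ and $D$ absorb the $\beta$ and $Z$ terms. Near the ends, every site and bond has weight at least $1/7$, so the same argument loses only $O(z^3)$. The bound also holds on a ring.

For an upper bound, take $\Phi=e^{2zW}\phi$, with $\phi$ a permutation-symmetric spin state. Then $P_{j,j+1}\Phi=e^{2zu_j}\Phi$. It follows that $\langle s_j\rangle$ and $\langle s_{j,j+2}\rangle$ are $O(z^2)$, and

$$
\langle2zs_j+4z^2u_j+4z^3u_j^2\rangle=O(z^4).
$$

If $\phi$ is a coherent product state, local expectations in $\Phi$ differ from those in $\phi$ by $O(z)$, uniformly in $L$. To see this, remove the finitely many factors of $e^{2zW}$ that touch the observable.

On a fixed ring with $L\ge8$ and $t'=\delta=0$, these two bounds show that the lowest $k$-magnon energy is $z^3\sum_j\langle B_j\rangle_k+o(z^3)$. For $k=1$ this is $4a_*z^3+o(z^3)$.

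The one-magnon problem can also be solved directly. It consists of a particle and a hole with contact attraction, and its lowest energy is

$$
2v+1-\sqrt{1+16z}+O(t^L)=48gz^3+O(z^4).
$$

Hence $a_*=12g$. We conclude that

$$
-Cz^3\le e\le12z^3\,[\min f+o(1)]. \tag{13}
$$

Expanding Eq. (9) in the binomial distribution gives the lowest bosonic levels on the fixed ring:

$$
E^{(k)}=48z^3\,\frac{k(L-k)}{L-1}\left[g-\frac{4(k-1)(L-k-1)}{(L-2)(L-3)}\right]+o(z^3). \tag{14}
$$

The levels $k=1,\dots,L/2$ cross the polarized level $E=0$ at different couplings. The $SU(2)$ degeneracy is thus lifted at order $t^6/U^5$.

## V. Local energy estimates

An interface between two minimizers of $f$ should have width of order $1/z$ and energy of order $z^2$. To detect it, we must compare energies of arbitrarily long segments with error $o(z^2)$.

### A. Cutting and reflecting

Let $\mathcal E_n$ be the lowest eigenvalue of $\tilde H_I$ with $|I|=n$. By Eqs. (6) and (11), adjacent intervals satisfy

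$$
\tilde H_{I\cup J}\ge\tilde H_I+\tilde H_J-Cz^3. \tag{15}
$$

The same holds for each cut of a ring. Since $\mathcal E_n/n\to e$, superadditivity gives $\mathcal E_n\le ne+Cz^3$.

**Lemma 1.** *For all $n$, $\mathcal E_n\ge ne-Cz^{11/5}$. For all sufficiently large even $L$, $E_0\le Le+Cz^{21/10}$.*

*Proof.* We polarize the two ends of a ground state and join it to its mirror image. Conditioning on polarized end regions was also used in Ref. [13].

*Step 1: polarizing the ends.* Let $\psi$ be a ground state on $n>5p$ sites, with $p$ large. Let $J,J'$ be its two end intervals of length $2p+7$. Put $\zeta=\langle\mathcal K_J+\mathcal K_{J'}\rangle_\psi$, and suppose $p^2\zeta/z=o(1)$.

Let $\Pi_k$ project the first $k$ sites onto $|\mathbf n\rangle^{\otimes k}$, and set

$$
F=\frac1p\sum_{k=p+1}^{2p}\Pi_k .
$$

Define $F'$ at the other end with a direction $\mathbf n'$, and let $O=FF'$. An overline will denote $p^2$ times the uniform average over $\mathbf n$ and $\mathbf n'$.

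The average of $\Pi_k$ is $\mathrm{Sym}_k/(k+1)$, where $\mathrm{Sym}_k$ projects onto symmetric spin states. On $k$ spins, $\sum_js_j$ has gap $2(1-\cos\frac\pi k)$ above these states [14]. Thus $1-\mathrm{Sym}_{2p}\le Cp^2\mathcal K_J/z$. Since $F^2\ge\Pi_{2p}$, we obtain

$$
\overline{\|O\psi\|^2}\ge c .
$$

The operator $s_j$ commutes with $\Pi_k$ unless $k=j$. For $p<j\le2p$ and any $\phi$,

$$
\|[s_j,F]\phi\|\le Cp^{-1}\|(\Pi_{j-1}-\Pi_{j+1})\phi\|.
$$

Hence $\sum_j\|[s_j,F]\phi\|^2\le Cp^{-2}\|\Pi_p\phi\|^2$. The same holds for $F^2$, which is a combination of the $\Pi_k$ with coefficients at most $2/p$. Also, $q_j^2$ commutes with $O$, and $\overline{O^2}\le C$. Therefore, for $r=1,2$,

$$
\overline{\langle O^r\psi|\mathcal K_J+\mathcal K_{J'}|O^r\psi\rangle}\le C(\zeta+z/p^2). \tag{16}
$$

Because $\psi$ is an eigenvector,

$$
\langle O\psi|\tilde H_I-\mathcal E_n|O\psi\rangle=\sum_A\big[\langle O\psi|A|O\psi\rangle-\operatorname{Re}\langle O^2\psi|A|\psi\rangle\big],
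$$

where $A$ runs over the local terms that meet the support of $O$.

For a window term, add $Cz^3$ so that $A\ge0$; this leaves the bracket unchanged. Let $Q$ project onto $|\mathbf n\rangle$ or $|\mathbf n'\rangle$ those of the first and last $p$ sites that lie outside the support of $A$. Then $OQ=O$, $[Q,A]=0$, and $\overline Q\le C$. The Cauchy-Schwarz inequality gives

$$
2|\langle O^2\psi|A|\psi\rangle|\le\langle O^2\psi|A|O^2\psi\rangle+\langle\psi|QA|\psi\rangle .
$$

By Eqs. (11) and (16), the window terms contribute on average at most

$$
\Xi=C(\zeta+pz^3+z/p^2).
$$

For a remainder term on $k$ sites, the same construction gives $\overline Q\le C(1+k)^2$. By Eq. (6), these terms contribute at most $Cpz^{7/2}$.

Consequently, for some $\mathbf n,\mathbf n'$, the normalized state $O\psi$ has energy at most $\mathcal E_n+\Xi$, after enlarging $C$. Its first and last $p$ sites are exactly polarized.

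*Step 2: reflection.* Alternate this state with its mirror image, inserting one site of the matching polarization at each junction. Windows that cross a junction have $\mathcal K=0$, so each junction costs at most $Cz^3$. Using infinitely many copies, or two copies on a ring, gives

$$
ne\le\mathcal E_n+C\Xi,\qquad E_0\big|_{L=2n+2}\le2\mathcal E_n+C\Xi. \tag{17}
$$

*Step 3: bounding $\zeta$.* Let $\gamma=\sup_n(ne-\mathcal E_n)$. It is finite, as products of segment ground states show. Cutting off $J$ and $J'$ and using Eqs. (12) and (15), we find

$$
\zeta\le C(\mathcal E_n-ne+\gamma+pz^3). \tag{18}
$$

Choose $n$ that attains $\gamma$ within $z^3$, and take $p=\lfloor z^{-3/5}\rfloor$. If $n\le5p$, then $\gamma\le Cpz^3$ directly. Otherwise $\zeta\le Cpz^3$, so $p^2\zeta/z=O(z^{1/5})$ and Eq. (17) applies. In both cases $\gamma\le Cz^{11/5}$.

Now take $p=\lfloor z^{-11/20}\rfloor$ and any large $n$. Equation (18) gives $\zeta\le Cz^{11/5}$, so $p^2\zeta/z=O(z^{1/10})$ and $\Xi\le Cz^{21/10}$. The second inequality in Eq. (17) completes the proof. ∎

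### B. Energy cost of a bad pair of blocks

Let $\ell=\lfloor1/z\rfloor$, and write $m_J=|J|^{-1}\sum_{j\in J}\sigma^z_j$. Fix a small $\eta>0$, less than a quarter of the distance between any two points of $\mathcal M$.

Choose a Lipschitz function $\chi(m,m')$ with values in $[0,1]$. We require $\chi=0$ when both arguments are within $\eta/2$ of the same point of $\mathcal M$, and $\chi=1$ unless both are within $\eta$ of the same point. For an interval $I$ of length $2\ell$, let $\chi_I=\chi(m_1,m_2)$, where $m_1,m_2$ are the magnetizations of its two halves.

**Lemma 2.** *For any sequence of density matrices with $\langle\tilde H_I\rangle\le2\ell e+o(z^2)$,*

$$
\langle\chi_I\rangle\to0,\qquad\frac{\langle Y_I\rangle}{2\ell}-\frac{1-\langle m_1^2\rangle}2\to0, \tag{19}
$$

*where $Y_I$ is the part of $Y$ in $I$. Moreover, there is a $c_0>0$, depending on $\eta$, such that for small $z$*

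$$
\tilde H_I-2\ell e\ge c_0z^2(\chi_I-\tfrac14). \tag{20}
$$

*Proof.* Equation (12) with $\theta=\frac12$ gives $\langle\mathcal K_I\rangle\le Cz^2$. Taking $\theta$ arbitrarily small and using Eq. (13) shows that the spatial average of $\langle B_j\rangle$ is at most $12\min f+o(1)$. For fermions the staggered term has vanishing average, because $|\langle\sigma^x_j-\sigma^x_{j+1}\rangle|\le C\langle s_j\rangle^{1/2}$.

Average the state over translations within $I$. Every local limit has $q_j=0$ and $s_j=0$. By the quantum de Finetti theorem [15], a state of infinitely many spins whose marginals are supported on symmetric subspaces is a mixture of the states $|\mathbf n\rangle^{\otimes\infty}$. By Eq. (9), this mixture is supported on $n_z\in\mathcal M$.

Let $w$ be a uniformly placed window of $p$ sites. The law of large numbers now gives

$$
\operatorname{avg}_w\langle\operatorname{dist}(m_w,\mathcal M)^2\rangle\to0,\qquad
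\frac{\langle Y_I\rangle}{2\ell}-\operatorname{avg}_w\frac{1-\langle m_w^2\rangle}2\to0, \tag{21}
$$

when first $z\to0$ and then $p\to\infty$.

To compare different windows, we use the following bound for subintervals $J,J'$ of an interval $\Lambda$:

$$
(m_J-m_{J'})^2\le\frac2{|J|}+\frac2{|J'|}+\frac{C|\Lambda|}z\,\mathcal K_\Lambda. \tag{22}
$$

To prove it, bound the left side by the square of the corresponding vector difference. Then use $\mathbf m_J^2\le1+2/|J|$ together with

$$
\boldsymbol\sigma_i\cdot\boldsymbol\sigma_k\ge1-2s_{ik}-q_i^2-q_k^2,\qquad s_{ik}\le4(k-i)\sum_{j=i}^{k-1}s_j\quad(i<k).
$$

The last inequality follows by writing $P_{ik}$ as a product of adjacent exchanges, which gives $\|s_{ik}\phi\|\le2\sum_j\|s_j\phi\|$.

Divide each half of $I$ into $\nu$ nearly equal intervals $J_a$. Apply Eq. (22) to neighboring $J_a$, and to each $J_a$ and the windows inside it. Together with Eq. (21), this yields

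$$
\limsup_{z\to0}\sum_a\big\langle\operatorname{dist}(m_{J_a},\mathcal M)^2+(m_{J_a}-m_{J_{a+1}})^2\big\rangle\le C/\nu .
$$

All these observables commute. Since $\mathcal M$ is finite, a sufficiently small value of the sum forces every $m_{J_a}$ to be close to one and the same point of $\mathcal M$. Markov's inequality and $\nu\to\infty$ give $\langle\chi_I\rangle\to0$. They also show that $m_w-m_1$ tends to zero in probability in the iterated limit. This proves Eq. (19).

It follows that there is a $c_0>0$ such that, for small $z$, every state with $\langle\tilde H_I\rangle-2\ell e\le c_0z^2$ has $\langle\chi_I\rangle\le\frac18$. Otherwise a subsequence would contradict Eq. (19). For these states, Eq. (20) follows from Lemma 1. For all other states it follows from $\chi_I\le1$. ∎

Take $L$ to be a large multiple of $2\ell$. Divide the ring into blocks of length $\ell$ with magnetizations $m_i$, and put $\chi_i=\chi(m_i,m_{i+1})$. Let $\Lambda$ be any set of block indices of the same parity.

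Cut out the disjoint pairs $(i,i+1)$ with $i\in\Lambda$. Apply Eq. (20) to these pairs, and Lemma 1 to the remaining segments and to $E_0$. The total error is $o(z^2)|\Lambda|$.

Since $\|[S,m_i]\|=O(t)$, polynomial approximation gives $\|e^{-S}\chi_ie^S-\chi_i\|=o(1)$. We can therefore return to the original Hamiltonian:

$$
H-E_0\ge c_0z^2\sum_{i\in\Lambda}\big(\chi_i-\tfrac12\big). \tag{23}
$$

This inequality contains the exact ground-state energy and has no error proportional to $L$.

## VI. Long-range order

### A. Imaginary-time bounds

Label each block by the point of $\mathcal M$ within $\eta$ of $m_i$, or by $*$ if there is none. Fix a large $\lambda$, and set

$$
\tau=\frac{\lambda}{c_0z^2},\qquad G=e^{-\tau(H-E_0)} .
$$

Let $F=\sum_{i\in\Lambda}F_i(m_i,m_{i+1})$, with Lipschitz constants bounded independently of $z$. The Hermitian part of $e^FHe^{-F}$ has matrix elements $H_{ab}\cosh(F_a-F_b)$ in the occupation basis. Only hops across block boundaries and intercomponent hops change $F$, each by $O(1/\ell)$. This Hermitian part therefore differs from $H$ in norm by at most

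$$
C|\Lambda|(t+\ell t')/\ell^2=o(z^2)|\Lambda|. \tag{24}
$$

First let $\Lambda$ have a single parity, and take $F=\lambda\sum_{i\in\Lambda}\chi_i$. For $\phi(s)=e^{sF/\tau}e^{-s(H-E_0)}\phi$ and $0\le s\le\tau$, Eqs. (23) and (24) give

$$
\frac d{ds}\ln\|\phi(s)\|\le\big[\tfrac12c_0+o(1)\big]z^2|\Lambda| .
$$

Thus $\|e^FG\|\le e^{3\lambda|\Lambda|/4}$ for small $z$. If a diagonal projector $\Pi$ forces $\chi_i=1$ for all $i\in\Lambda$, then

$$
\|\Pi G\|\le e^{-\lambda|\Lambda|/4}. \tag{25}
$$

Next suppose that $\Pi$ and $\Pi'$ prescribe different labels, neither equal to $*$, at every block of a set $\Lambda$. Take $F=(\lambda/\eta)\sum_{i\in\Lambda}\pm m_i$. The signs can be chosen so that its minimum on the range of $\Pi$ exceeds its maximum on the range of $\Pi'$ by at least $2\lambda|\Lambda|$. Equation (24) gives $\|e^FGe^{-F}\|\le e^{o(1)|\Lambda|}$. Hence

$$
\|\Pi G\Pi'\|\le e^{-\lambda|\Lambda|}. \tag{26}
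$$

These are exponential-weight estimates of the Combes-Thomas type [16].

### B. Contours

Let $\psi$ be any ground state. Consider the rectangular grid of points $(i,k)$ with $1\le i\le K$ and $|k|\le K$, where $K=L/\ell$. To a prescription of labels at some of these points, assign the amplitude

$$
\langle\psi|\Pi_{-K}G\,\Pi_{-K+1}G\cdots\Pi_KG|\psi\rangle,
$$

where $\Pi_k$ imposes the labels prescribed in row $k$. This defines a complex measure of total mass one. Since $G\psi=\psi$, its marginal on row zero is the probability distribution of the labels in $\psi$.

Call a grid edge *broken* if its ends have different labels. A broken edge is either of the type in Eq. (26), or forces $\chi=1$ at one of its ends. Each point accounts for at most three edges of the second type.

A prescription with $n$ broken edges therefore has at least $n/2$ edges of the first type, or at least $n/12$ points of a single parity with $\chi=1$. Multiplying the bounds (25) or (26) over the rows shows that its amplitude has modulus at most

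$$
e^{-\lambda n/48}. \tag{27}
$$

There are at most four labels. Represent them by distinct fourth roots of unity $\omega$. A *contour* is a connected component of broken edges, where two edges are adjacent if they share a plaquette.

Fix two points $i,j$ in row zero and a grid path between them. For a contour $\Gamma$, let $\omega_\Gamma$ be the product of the label ratios across those edges of the path that belong to $\Gamma$. It does not depend on the path, because $\Gamma$ contains either all or none of the broken edges of each plaquette. Clearly

$$
\omega_j/\omega_i=\prod_\Gamma\big[1+(\omega_\Gamma-1)\big]. \tag{28}
$$

A contour of $n$ edges can have $\omega_\Gamma\ne1$ only if it lies within distance $Cn$ of one of the two points. Otherwise the path can go around it. There are at most $C^n$ such connected sets of edges.

Expand Eq. (28) over families of contours. Consider a given family of disjoint connected edge sets with $n$ edges in total. Whether its members are contours, and the values $\omega_\Gamma$, are determined by the labels at no more than $6n$ points. Summing over these labels and using Eq. (27), we obtain

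$$
\big|\langle\omega_j/\omega_i\rangle_\psi-1\big|\le\exp\Big[2\sum_{n\ge1}\big(4^6Ce^{-\lambda/48}\big)^n\Big]-1 .
$$

The constant here is purely combinatorial, so the right side is arbitrarily small for large $\lambda$.

Different labels have $\operatorname{Re}(\omega_j/\omega_i)\le0$, so this also bounds the probability that the two labels differ. By Eq. (25), the label $*$ has probability at most $e^{-\lambda/4}$. We choose $\lambda$ large, then $z$ small, then $L$ large, and conclude that for all $i,j$

$$
\operatorname{Prob}_\psi\big(m_i\text{ and }m_j\text{ are within }\eta\text{ of the same point of }\mathcal M\big)\ge1-\eta. \tag{29}
$$

In particular, at $\delta=0$ and fixed $g>g_c$, every ground state has long-range ferromagnetic order.

### C. Proof of Theorem 1

Let $\delta\in(0,z^4)$ be a point at which $e$ is differentiable in $\delta$, and put $m(\delta)=-\partial e/\partial\delta$. We first show that $M/L\to m(\delta)$ in probability as $L\to\infty$.

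For a Lipschitz function $\varphi=\varphi(M/L)$,

$$
\langle\varphi\psi|H-E_0|\varphi\psi\rangle=\tfrac12\langle[\varphi,[H,\varphi]]\rangle_\psi=O(1/L).
$$

Suppose that a nonvanishing probability remained at a fixed distance on one side of $m(\delta)$. A suitable $\varphi$ would then give states with energy density $e$ and magnetization density different from $m(\delta)$. By the variational principle, this contradicts differentiability.

Averaging Eq. (29) over $j$ gives $\langle|m_i-M/L|\rangle\le C\eta$. It follows that

$$
\operatorname{dist}(m(\delta),\mathcal M)\le C\eta .
$$

Next, take the reduced state of $e^S\psi$ on a pair of blocks, averaged over a partition of the ring into such pairs. By Eq. (15) and Lemma 1, it satisfies the hypothesis of Lemma 2. Conjugation by $e^S$ changes $Y/L$ and $m_i^2$ by $O(t)$. Hence any limit point $y(\delta)$ of $\langle Y\rangle_\psi/L$ obeys

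$$
\big|y(\delta)-\tfrac12[1-m(\delta)^2]\big|\le C\eta+o(1).
$$

The variational principle gives $e(v',\delta)\le e(v,\delta)+(v'-v)y(\delta)$ for all $v'$.

These estimates hold along every sequence of biases with $|\delta|\le z^4$, so they hold uniformly in $\delta$. At fixed $z$, let $\delta\downarrow0$ through points of differentiability. Then $m(\delta)\to\Delta n$, and any limit point $y$ of $y(\delta)$ lies between the one-sided derivatives of $e(\cdot,0)$ at $v$. Since $\eta$ is arbitrary, Theorem 1 follows. ∎

## VII. Conclusions

At half filling and large finite $U/t$, the spontaneous imbalance and the slope of the ground-state energy are discontinuous across the line (5), also for $t'\neq0$. The cause is a magnon attraction that contributes $-12(1-m^2)^2t^6/U^5$ to the energy per site. The same attraction splits the apparent $SU(2)$ crossing according to Eq. (14).

For bosons, the limiting jump is given by Eq. (4) and closes at

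$$
t'=96\frac{t^6}{U^5},\qquad|V|=\frac{4t^2}U-\frac{16t^4}{U^3}+272\frac{t^6}{U^5}.
$$

For fermions, the intercomponent hopping acts as a staggered field and does not reduce the jump on this scale. The two statistics therefore differ near the transition, even at strong coupling.

These results do not conflict with the numerical data of Ref. [2]. At $U=10t$, the leading expression for the tricritical hopping is about $10^{-3}t$, well below the nonzero values $t'\ge0.02t$ studied there. What fails is the extrapolation to infinitesimal $t'$.

Several questions remain open. Our proof gives no explicit threshold for $U/t$. Below the jump we show that $\Delta n$ tends to zero with $t/U$, but not that it vanishes identically. Above the tricritical point we show that any jump tends to zero, but we do not prove Ising criticality. Away from half filling, the gapless charge mode also mediates an interaction between magnons, and that case requires a separate analysis.
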